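\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\bi}{{\bf i}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}

\title{Implicit Renewal Theory and Power Tails\\ for Arbitrary Matrix Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a solution $R\in\R^d$ of
$$R \stackrel{\mathcal D}{=} \sum_{i=1}^N C_iR_i+Q$$
has a power tail, for arbitrary real matrices $C_i$. No positivity, invertibility, irreducibility, proximality or density is assumed. The tail is always comparable to the expected number of large matrix products on the tree. It is of order $t^{-\alpha}$ if and only if the $\alpha$-moments of these products are bounded, which is automatic for irreducible weights. A nonarithmetic condition then gives $P(|R|>t)\sim Ht^{-\alpha}$ with $H>0$. When the moments are unbounded, the tail is still regularly varying if the weights have a density or are nonnegative and nonarithmetic. For nonnegative weights with primitive critical blocks and $\alpha\ge1$ we compute the power of $\log t$ in the correction. Examples show that iterated logarithms of any depth occur, and that regular variation can fail for signed weights. The results include Kesten's equation, $N=1$.
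\end{abstract}

\noindent{\em Keywords:} Implicit renewal theory; Kesten's theorem; products of random matrices; weighted branching processes; power laws; regular variation

\noindent{\em Mathematics Subject Classification:} Primary 60H25; Secondary 60B20, 60J80, 60K05

\section{Introduction}

We consider the linear recursion
\begin{equation}\label{eq:Linear}
R \stackrel{\mathcal D}{=} \sum_{i=1}^N C_iR_i+Q,
\end{equation}
in which $Q$ is a random vector of $\R^d$, the $C_i$ are random real $d\times d$ matrices and $N\in\{0,1,2,\dots\}\cup\{\infty\}$. These may depend on each other in any way. The $R_i$ are independent copies of $R$, independent of $(Q,N,C_1,C_2,\dots)$. The case $N=1$ is the equation of Kesten \cite{Kesten}, which governs stationary GARCH and random coefficient autoregressive processes. In dimension one, Jelenkovi\'c and Olvera-Cravioto \cite{JO}, who came to \eqref{eq:Linear} from the PageRank algorithm, carried Goldie's implicit renewal theory \cite{Goldie} over to trees. They proved that $P(R>t)\sim Ht^{-\alpha}$, where $E[\sum_iC_i^\alpha]=1$. The question behind this line of work is which linear recursions generate a power law. We answer it for arbitrary matrices having a moment of some order greater than $\alpha$.

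For $d\ge2$ the answer has been known for particular classes of matrices; see the monograph \cite{BDM}. When $N=1$, the main ones are nonnegative matrices with a strictly positive product \cite{Kesten}, invertible matrices satisfying irreducibility and density conditions \cite{Kesten,AM}, similarities \cite{BDGHU}, and invertible matrices that are strongly irreducible and proximal \cite{GL}. Versions on trees are given in \cite{Mirek,BDMM,BDGM}. There the positivity of $H$ is a separate problem, treated under further assumptions in \cite{BDZ,BM}. Outside these classes, results are available for diagonal matrices \cite{MW}, for triangular matrices whose diagonal entries have distinct tail indices \cite{MS}, and for $2\times2$ triangular matrices with equal indices. In the last case Damek and Zienkiewicz \cite{DZ} found that logarithmic factors appear; see also \cite{DM}.

Our first step is an implicit renewal theorem for general matrix weights, Theorem~\ref{T.Renewal} in Section~\ref{S.Renewal}. Its proof uses neither a spectral gap nor a Markov renewal theorem. It rests on two observations. The renewal measure of the matrix products is always controlled by its mass at a single scale (Lemma~\ref{L.Scale}). Moreover, dilations act as contractions on the functions that are harmonic near the origin, so compactness alone forces almost periodic behavior.

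In Section~\ref{S.Linear} we apply this to \eqref{eq:Linear}. The main result, Theorem~\ref{T.Main}, states that $P(|R|>t)$ is of order $t^{-\alpha}$ if and only if the $\alpha$-moments of the products stay bounded. In that case a nonarithmetic condition gives an exact Pareto tail with a positive constant. The moments are bounded for all irreducible weights, so Kesten's theorem needs no invertibility, proximality or strong irreducibility.

Section~\ref{S.Corrections} treats unbounded moments. For nonnegative matrices, Theorem~\ref{T.Order} gives the order of the tail. When $\alpha\ge1$ and the critical blocks are primitive, this order is $t^{-\alpha}(\log t)^\kappa$, where $\kappa$ is the length of a longest weighted chain of blocks. This covers nonnegative triangular matrices of every size with positive diagonal. Theorem~\ref{T.RV} shows that regular variation holds without any irreducibility, for nonarithmetic nonnegative weights and for real weights with a density. Two examples in Section~\ref{S.Examples} mark the limits of these results. For $\alpha<1$ the correction can be a product of any number of iterated logarithms, and for signed weights the tail need not be regularly varying. The proofs of the lemmas are collected in Section~\ref{S.Proofs}.

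\section{Model description}\label{S.Model}

Set $C_i=0$ for $i>N$. The nodes of the tree are the finite sequences $\bi$ of positive integers, and $|\bi|$ is the length of $\bi$. Each node carries an independent copy $(Q_\bi,C_{(\bi,1)},C_{(\bi,2)},\dots)$ of $(Q,C_1,C_2,\dots)$. Its weight is defined by $\Pi_\emptyset=I$ and $\Pi_{(\bi,j)}=\Pi_\bi C_{(\bi,j)}$. We order the nodes by generation and then lexicographically, so that every nonempty set of nodes has a first element.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letters $c,K$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants, for large values of the variable in the case of tails and sequences. Let $\mu=E[\sum_i\delta_{C_i}]$, restricted to nonzero matrices, and let $\Gamma$ be the semigroup generated by $\supp\mu$. The renewal measure and its tail are
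$$U=\sum_{n\ge0}\mu^{*n},\qquad \Ub(t)=U(\|g\|>t)=E\Big[\sum_\bi 1(\|\Pi_\bi\|>t)\Big].$$
The moments of the products and their growth rate are
$$m_n(s)=\int\|g\|^s\mu^{*n}(dg)=E\Big[\sum_{|\bi|=n}\|\Pi_\bi\|^s\Big],\qquad \rho(s)=\lim_n m_n(s)^{1/n}=\inf_{n\ge1} m_n(s)^{1/n}.$$
The function $\rho$ is log-convex. The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $\rho(\alpha)=1$ for some $\alpha>0$, and $\rho(s)<1$ for some $0<s<\alpha$.
\item[(A2)] $E[(|Q|^\theta+\sum_i\|C_i\|^\theta)^{\gamma/\theta}]<\infty$ for some $0<\theta<\alpha\wedge1$ and $\gamma>\alpha$.
\item[(A3)] $R$ solves \eqref{eq:Linear}, $E[|R|^s]<\infty$ for all $s<\alpha$, and the law of $R$ is not carried by an affine hyperplane.
\end{itemize}
We abbreviate $m_n=m_n(\alpha)$, so that $m_n\ge1$, and we put $L(t)=t^\alpha\Ub(t)$.

\medskip
\noindent{\sc Remarks:} (i) For bounded $N$, (A2) asks only for moments of some order greater than $\alpha$. (ii) If $\alpha\le1$ or $\rho(1)<1$, then $R=\sum_\bi\Pi_\bi Q_\bi$ is a solution with the moments required in (A3). This follows from Lemma~4.4 of \cite{JO}, applied to the scalar weights $\|\Pi_\bi\|$, $|\bi|=n$, with $n$ large. The results below also apply to the homogeneous equation. (iii) The last part of (A3) fixes the ambient space. If the affine hull of the support of $R$ is $y+W$, then $C_iW\subset W$ a.s., and $R-y$ solves an equation of the form \eqref{eq:Linear} in $W$.
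\medskip

Next we describe the algebraic structure. Matrices act on the right on the space $V$ of row vectors, with standard basis $e_1,\dots,e_d$. A subspace is {\em invariant} if every $g\in\Gamma$ maps it into itself. The weights are {\em irreducible} if $0$ and $V$ are the only invariant subspaces, and {\em completely reducible} if $V$ is a direct sum of minimal invariant subspaces. In a suitable orthonormal basis all $g\in\Gamma$ are block triangular, with irreducible diagonal blocks $g^{(1)},g^{(2)},\dots$. Let $\rho_j$ be the growth rate of the $j$th block. Conjugation by block scalar matrices makes the off-diagonal blocks arbitrarily small, and hence $\rho=\max_j\rho_j$. We call a block {\em critical} if $\rho_j(\alpha)=1$, and we let $r\ge1$ be the number of critical blocks.

By log-convexity we can fix $\delta_0<(\alpha-\theta)\wedge(\gamma-\alpha)$ with the following properties for $0<\delta\le\delta_0$. We have $\rho(\alpha-\delta)<1$, and $\rho_j(\alpha+\delta)$ is greater than $1$ for critical blocks and less than $1$ for the others. The letter $\delta$ always denotes a number in $(0,\delta_0]$. By Markov's inequality,
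\begin{equation}\label{eq:Markov}
\Ub(t)\le K_\delta\, t^{-\alpha+\delta},\qquad t>0.
\end{equation}
Let $V_0\ne V$ be the largest invariant subspace that has no critical block. For a vector or matrix $u$, let $\bar u$ be obtained by projecting each row on $V_0^\perp$, which we identify with $V/V_0$. If $W$ is an invariant subspace or a quotient of one, $m_n^W(s)$ denotes the moments of the induced action on $W$. When $W$ has a critical block, all results of Section~\ref{S.Renewal} apply to this action.

Some statements need the following nonarithmetic condition.
\begin{itemize}
\item[(NA)] For each critical block $j$ and each real $\tau\ne0$ there is $g\in\Gamma$ such that $g^{(j)}$ has spectral radius $\lambda>0$, and $\lambda^{\I\tau}$ is not in the multiplicative group generated by the numbers $z/\lambda$, where $z$ runs over the eigenvalues of $g$ of modulus $\lambda$.
\end{itemize}
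For nonnegative scalars this says that $\log g$ is nonarithmetic under $\mu$. For triangular matrices it holds if $\log|g_{jj}|$ is nonarithmetic for each critical $j$. For irreducible weights it follows from Kesten's condition that the spectral radii of the elements of $\Gamma$ with a simple dominant eigenvalue generate a dense subgroup of $(0,\infty)$. That condition is automatic in the setting of \cite{GL} when $d\ge2$.

\section{Implicit renewal theorem for matrix weights}\label{S.Renewal}

Let $\M$ be the space of real matrices with $d$ columns and any fixed number of rows. For a function $f$ on $\M$ with $f(0)=0$, define
$$Tf(u)=\int f(ug)\,\mu(dg)=E\Big[\sum_if(uC_i)\Big].$$
We call $f$ {\em harmonic} if $Tf=f$, and {\em homogeneous of degree} $z$ if $f(\lambda u)=\lambda^zf(u)$ for all $\lambda>0$. Put
$$w_\delta(u)=\|u\|^{\alpha-\delta}\wedge\|u\|^{\alpha+\delta}.$$
The four lemmas below are proved in Section~\ref{SS.RenewalProofs}. The first is the basic estimate of the paper.

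\begin{lem}\label{L.Scale}
For $t\ge1$,
$$\int w_\delta(g/t)\,U(dg)\le K_\delta\,\Ub(t)\qquad\text{and}\qquad \Ub(t)\le K\,U(\|\bar g\|>t).$$
In particular,
\begin{equation}\label{eq:Potter}
\Ub(\lambda t)\le K_\delta\,(\lambda^{-\alpha+\delta}\vee\lambda^{-\alpha-\delta})\,\Ub(t),\qquad \lambda>0,\ t\ge1.
\end{equation}
\end{lem}

It yields a maximum principle.

\begin{lem}\label{L.Max}
Suppose that $|G(u)|/\|u\|^\alpha$ is bounded and that $G=TG$ on $\{\|u\|\le1\}$. Then, with $K$ independent of $G$,
$$|G(u)|\le K\,\Ub(1/\|u\|)\sup_{\|v\|>1}\frac{|G(v)|}{\|v\|^{\alpha+\delta_0}},\qquad 0<\|u\|\le1.$$
\end{lem}

The next lemma compares $L$ with the moments. For irreducible weights, the function $\Phi$ in part (d) corresponds to the invariant norm of Protasov \cite{Protasov}, and the boundedness of $m_n$ is known from the thermodynamic formalism for matrices \cite{FK}.

\begin{lem}\label{L.Moments}
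\begin{itemize}
\item[(a)] $L(t)\ge c$ for $t\ge1$.
\item[(b)] $m_n\le Kn^{(r-1)(\alpha\vee1)}$ for $n\ge1$. If the weights are completely reducible, then $m_n$ is bounded.
\item[(c)] There is $\beta>1$ such that, for $x\ge1$,
$$\sum_{n\le x/\beta}m_n-K\le\alpha\int_0^xL(e^y)\,dy\le\sum_{n\le\beta x}m_n+K.$$
\item[(d)] $L$ is bounded if and only if $m_n$ is bounded. In that case there is a continuous harmonic function $\Phi$ of $\bar u$, homogeneous of degree $\alpha$, with $\Phi(u)\asymp\|\bar u\|^\alpha$ on $\M$.
\end{itemize}
\end{lem}

\begin{lem}\label{L.Arithmetic}
Suppose that $m_n$ is bounded and that (NA) holds. Then every continuous harmonic function on $\M$ that is homogeneous of degree $\alpha+\I\tau$, with $\tau\ne0$ real, vanishes.
\end{lem}

We can now state the implicit renewal theorem. A function on $[0,\infty)$ is {\em asymptotically almost periodic} if it is the sum of a continuous almost periodic function and a function that tends to zero.

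\begin{thm}\label{T.Renewal}
Suppose that $m_n$ is bounded. Let $F$ be a continuous function on $\M$ such that, for some $\delta$,
\begin{equation}\label{eq:Condition}
|F(u)|\le K\|u\|^{\alpha-\delta},\qquad |F(u)-TF(u)|\le Kw_\delta(u).
\end{equation}
Then $|F(u)|\le K\|u\|^\alpha$, and $x\mapsto e^{\alpha x}F(e^{-x}u)$ is asymptotically almost periodic for every $u$. If (NA) holds, then there is a continuous harmonic function $h$, homogeneous of degree $\alpha$, such that
$$F(u)=h(u)+o(\|u\|^\alpha),\qquad u\to0.$$
\end{thm}

\noindent{\sc Remarks:} (i) We will take $F(u)=E[\phi(uR)]$. The second inequality in \eqref{eq:Condition} then plays the part of the integrability condition in \cite{Goldie} and \cite{JO}. (ii) Almost periodicity is the natural conclusion without (NA), since the weights can rotate several planes by incommensurable multiples of the logarithm of their norm.

\begin{proof}[Proof of Theorem \ref{T.Renewal}]
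Let $\psi=F-TF$, which is continuous. Since $m_n(\alpha-\delta)\to0$, we have $T^nF\to0$, and so
\begin{equation}\label{eq:Potential}
F(u)=\sum_{n\ge0}T^n\psi(u)=\int\psi(ug)\,U(dg).
\end{equation}
By Lemma~\ref{L.Moments}(d) and \eqref{eq:Markov}, $\Ub(t)\le Kt^{-\alpha}$ for all $t>0$. Hence $\int w_{\delta/2}(ug)U(dg)\le K\|u\|^\alpha$, which gives the bound on $F$. For any $\epsilon>0$, the function $\psi$ is within $\epsilon w_{\delta/2}$ of a Lipschitz function with compact support in $\M\setminus\{0\}$. Replacing $\psi$ by that function changes $F$ by at most $K\epsilon\|u\|^\alpha$, and both conclusions are stable under such approximation. So we may assume that $\psi$ is itself of this kind and, after a change of scale, that it vanishes on $\{\|u\|\le1\}$.

Let $\mathcal B$ be the Banach space of continuous complex functions on $\M$ that vanish at $0$ and have finite norm
$$\|G\|_{\mathcal B}=\sup_{u\ne0}\frac{|G(u)|}{\|u\|^\alpha\vee\|u\|^{\alpha+\delta_0}}.$$
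For $x\ge0$ set $G_x(u)=e^{\alpha x}G(e^{-x}u)$. The maps $G\mapsto G_x$ form a semigroup of contractions of $\mathcal B$. We claim that the orbit $\{F_x\}$ is relatively compact. We have $|F_x(u)|\le K\|u\|^\alpha$ for all $x$. For $\|u\|,\|u'\|\le a$,
$$|F_x(u)-F_x(u')|\le Ke^{\alpha x}\int_{\|g\|>e^x/a}\big(e^{-x}\|u-u'\|\,\|g\|\big)^\theta\,U(dg)\le K_a\|u-u'\|^\theta .$$
Each $F_x$ is harmonic on the unit ball, so Lemma~\ref{L.Max} gives
$$\|F_x-F_y\|_{\mathcal B}\le K\sup_{1<\|u\|\le a}|F_x(u)-F_y(u)|+Ka^{-\delta_0},\qquad a>1.$$
The claim now follows from the Arzel\`a--Ascoli theorem. The same bound shows that $x\mapsto F_x$ is continuous.

By the contraction property, $\sup_x\|F_{x+y}-F_{x+y'}\|_{\mathcal B}\le\|F_y-F_{y'}\|_{\mathcal B}$. Therefore $x\mapsto F_x$ is uniformly continuous, and its translates are relatively compact for uniform convergence on $[0,\infty)$. By Fr\'echet's theorem (see Section~4.7 of \cite{ABHN}), a Banach-valued function with these properties is asymptotically almost periodic. This proves the first assertion.

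The Fourier coefficients of the almost periodic part are
$$h_\tau=\lim_{X\to\infty}\frac1X\int_0^Xe^{\I\tau x}F_x\,dx\in\mathcal B.$$
They satisfy $(h_\tau)_y=e^{-\I\tau y}h_\tau$, so $h_\tau$ is homogeneous of degree $\alpha+\I\tau$. It is harmonic on the unit ball, and hence everywhere. Under (NA), Lemma~\ref{L.Arithmetic} gives $h_\tau=0$ for $\tau\ne0$. An almost periodic function is determined by its Fourier coefficients, so $F_x\to h_0$ in $\mathcal B$. This is the second assertion.
\end{proof}

\section{The linear recursion: $R=\sum_{i=1}^NC_iR_i+Q$}\label{S.Linear}

We now characterize the recursions whose solution has a power tail. A {\em test function} is a bounded Lipschitz function on $\R^d$ that vanishes near the origin.

\begin{thm}\label{T.Main}
Assume (A1)--(A3).
\begin{itemize}
\item[(a)] For arbitrary weights,
$$P(|R|>t)\asymp P\Big(\sup_\bi\|\Pi_\bi\|>t\Big)\asymp t^{-\alpha}L(t),$$
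and $c\le L(t)\le K(\log t)^{1+(r-1)(\alpha\vee1)}$ for $t\ge e$.
\item[(b)] $P(|R|>t)\asymp t^{-\alpha}$ if and only if
\begin{equation}\label{eq:Bounded}
\sup_nE\Big[\sum_{|\bi|=n}\|\Pi_\bi\|^\alpha\Big]<\infty.
\end{equation}
This condition holds if the weights are irreducible or completely reducible, and also if there is only one critical block.
\item[(c)] Under \eqref{eq:Bounded}, $x\mapsto e^{\alpha x}E[\phi(e^{-x}R)]$ is asymptotically almost periodic for every test function $\phi$. If (NA) also holds, there is a nonzero measure $\nu$ on $\R^d\setminus\{0\}$ such that $t^\alpha E[\phi(R/t)]\to\int\phi\,d\nu$ for all test functions. In particular,
$$P(|R|>t)\sim Ht^{-\alpha},\qquad t\to\infty,$$
with $0<H<\infty$. If moreover the weights are irreducible, then $P(|xR|>t)\sim H(x)t^{-\alpha}$ with $H(x)>0$ for every row vector $x\ne0$.
\end{itemize}
\end{thm}

\noindent{\sc Remarks:} (i) Condition \eqref{eq:Bounded} holds in the classical settings listed in the introduction. The weights of \cite{AM} and \cite{GL} are irreducible, similarities are completely reducible, and Kesten's nonnegative matrices are covered by \eqref{eq:Sigma} below. (ii) The order of the tail depends only on $\mu$. It is not affected by $Q$ or by the dependence among the $C_i$. (iii) Several earlier theorems, including that of \cite{JO}, need only a logarithmic moment beyond order $\alpha$. In this respect (A2) is more restrictive. (iv) The last part of (A3) is used only for the lower bound on $P(|R|>t)$.
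\medskip

The proof needs two technical lemmas, which are established in Section~\ref{SS.LinearProofs}.

\begin{lem}\label{L.Poisson}
For every test function $\phi$, the function $F(u)=E[\phi(uR)]$ on $d\times d$ matrices is continuous and satisfies \eqref{eq:Condition} for some $\delta$.
\end{lem}

\begin{lem}\label{L.Count}
Let $Z_t=\sum_\bi1(\|\Pi_\bi\|>t)$. There is $p>1$ such that $E[Z_t^p]\le K\,\Ub(t)$ for $t\ge1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T.Main}]
(a) Formula \eqref{eq:Potential} does not require bounded moments. Together with Lemmas~\ref{L.Poisson} and \ref{L.Scale} it gives $|E[\phi(R/t)]|\le K\Ub(t)$ for each test function, and hence $P(|R|>t)\le K\Ub(t)$. By H\"older's inequality,
$$\Ub(t)=E[Z_t]\le E[Z_t^p]^{1/p}\,P(Z_t>0)^{1-1/p}.$$
So Lemma~\ref{L.Count} gives $c\,\Ub(t)\le P(Z_t>0)\le\Ub(t)$.

For the lower bound on the tail of $R$ we use symmetrization, in the spirit of the inequality of Grincevi\v{c}ius used in \cite{Goldie}. Let $R'$ be an independent copy of $R$. By (A3) and compactness there is $\epsilon\in(0,1)$ such that $P(|g(R-R')|>2\epsilon)\ge2\epsilon$ whenever $\|g\|=1$. Thus
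\begin{equation}\label{eq:Anti}
P(|gR+y|>\epsilon\|g\|)\ge\epsilon\qquad\text{for all } g\ne0,\ y\in\R^d.
\end{equation}
Place independent copies of $R$ at the nodes of generation $n$, and put $R_\bi=\sum_jC_{(\bi,j)}R_{(\bi,j)}+Q_\bi$ for $|\bi|<n$. Every $R_\bi$ has the law of $R$. For $|\bi|\le n$, let $B_\bi$ be the event that $\bi$ is the first node with $\|\Pi_\bi\|>t$. We have $R_\emptyset=\Pi_\bi R_\bi+Y_\bi$, where $R_\bi$ is independent of $(B_\bi,\Pi_\bi,Y_\bi)$. Apply \eqref{eq:Anti} on each of the disjoint events $B_\bi$ and let $n\to\infty$. This gives $P(|R|>\epsilon t)\ge\epsilon P(Z_t>0)$, and then $P(|R|>t)\ge c\,\Ub(t)$ by \eqref{eq:Potter}.

Since $\Ub$ is nonincreasing, $L(e^x)\le e^\alpha\int_{x-1}^xL(e^y)dy$. The bounds on $L$ now follow from parts (a)--(c) of Lemma~\ref{L.Moments}.

(b) This follows from (a) and parts (b) and (d) of Lemma~\ref{L.Moments}.

(c) Apply Theorem~\ref{T.Renewal} to $F(u)=E[\phi(uR)]$ at $u=I$. Under (NA), $t^\alpha E[\phi(R/t)]$ converges for every test function. By (b) no mass escapes to infinity, so the limit is $\int\phi\,d\nu$ for a measure $\nu$, and $\nu\ne0$. The existence of the limit implies $\nu(\lambda\,\cdot)=\lambda^{-\alpha}\nu$. Hence the sets $\{|y|=1\}$ and $\{|xy|=1\}$ are $\nu$-null, and we obtain the asymptotics with $H=\nu(|y|>1)$ and $H(x)=\nu(|xy|>1)$. Finally, the function $h(u)=\int\phi(uy)\nu(dy)$ is harmonic for every $\phi$. So the linear span of $\supp\nu$ is preserved by $\Gamma$. For irreducible weights this span is $\R^d$, which gives $H(x)>0$.
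\end{proof}

\section{Corrections to the power law}\label{S.Corrections}

In this section \eqref{eq:Bounded} is not assumed.

\subsection{Nonnegative weights}

Suppose that the entries of the $C_i$ are nonnegative. Say that the coordinate $l$ is accessible from $j$ if $\mu^{*n}(g_{jl}>0)>0$ for some $n\ge0$. This splits $\{1,\dots,d\}$ into communicating classes. For distinct classes we write $a\prec b$ if $b$ is accessible from $a$. Let $g^{ab}$ be the corresponding submatrix of $g$, and put $g^a=g^{aa}$. A class $a$ is {\em critical} if the $\alpha$-moments of $g^a$ have growth rate $1$.

Two critical classes are {\em resonant} if $\|g^a\|\asymp\|g^b\|$ uniformly on $\Gamma$. For triangular matrices this means that the two diagonal entries are equal $\mu$-a.e. The {\em length} of a chain $a_0\prec a_1\prec\dots\prec a_k$ of critical classes is obtained by counting $\alpha$ for each resonant pair $(a_{i-1},a_i)$ and $1$ for each other consecutive pair. Let $\kappa$ be the largest length of a chain. We call a class $a$ {\em primitive} if $g^a$ has no zero row or column for $\mu$-a.e.\ $g$, and $g^a$ is strictly positive for some $g\in\Gamma$.

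\begin{thm}\label{T.Order}
Assume (A1)--(A3), and let the $C_i$ be nonnegative. Then
$$P(|R|>t)\asymp \frac{t^{-\alpha}}{\log t}\sum_{n\le\log t}m_n .$$
If $\alpha\ge1$ and every critical class is primitive, then
$$P(|R|>t)\asymp t^{-\alpha}(\log t)^\kappa .$$
\end{thm}

\noindent{\sc Remarks:} (i) For $2\times2$ triangular matrices with two critical entries we recover the exponents $1$ and $\alpha$ of \cite{DZ}. For a $3\times3$ triangular matrix with positive entries above the diagonal and critical diagonal $(\xi,\eta,\xi)$, where $\xi,\eta>0$ are not a.s.\ equal, we get $\kappa=2\vee\alpha$. (ii) For $\alpha=1$ the formula for $\kappa$ reduces to Rothblum's index theorem \cite{Rothblum} for the mean matrix.
\medskip

We use two lemmas, proved in Section~\ref{SS.NonnegProofs}. Put $\Ub_j(t)=U(|e_jg|>t)$ and $M(x)=\sum_{n\le x}m_n$.

\begin{lem}\label{L.Column}
Let the $C_i$ be nonnegative.
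\begin{itemize}
\item[(a)] If $l$ is accessible from $j$, then $\Ub_j(c\lambda)\ge c\,\Ub_l(\lambda)$ for $\lambda>0$. If $e_j\notin V_0$, then $\Ub_j(\lambda)\ge c\lambda^{-\alpha}$ for $\lambda\ge1$.
\item[(b)] Let $0<\epsilon<1$ and $t\ge1/\epsilon$. If $U(\max_ig_{ij}>\epsilon t)\ge\epsilon\,\Ub(t)$, then
$$\Ub(\lambda t)\ge c_\epsilon\,\Ub_j(\lambda/\epsilon)\,\Ub(t),\qquad\lambda>0.$$
\end{itemize}
\end{lem}

\begin{lem}\label{L.Growth}
Let the $C_i$ be nonnegative. Then $M(2x)\le KM(x)$. If $\alpha\ge1$ and every critical class is primitive, then $M(x)\asymp x^{\kappa+1}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T.Order}]
If $\|\bar g\|>t$, then $g$ has an entry larger than $t/d^2$ in some column $j$ with $e_j\notin V_0$. By Lemma~\ref{L.Scale} there is therefore a fixed $\epsilon$ such that, for each $t\ge1/\epsilon$, one of these columns satisfies the hypothesis of Lemma~\ref{L.Column}(b). The two parts of that lemma give
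$$L(\lambda t)\ge c\,L(t),\qquad\lambda\ge1.$$
For $1\le t<1/\epsilon$ the same holds by Lemma~\ref{L.Moments}(a). Consequently,
$$\frac cx\int_0^xL(e^y)\,dy\le L(e^x)\le\frac Kx\int_x^{2x}L(e^y)\,dy.$$
By Lemmas~\ref{L.Moments}(c) and \ref{L.Growth}, $L(e^x)\asymp M(x)/x$. Both assertions now follow from Theorem~\ref{T.Main}(a) and Lemma~\ref{L.Growth}.
\end{proof}

\subsection{Regular variation}

We say that $\mu$ has a {\em radial density} if, under the finite measure $\|g\|^\alpha\mu(dg)$, the conditional law of $\|g\|$ given $g/\|g\|$ is absolutely continuous. This is the case if $\mu$ has a density on some linear space of matrices, such as the triangular ones. It is also the case if the weights contain an independent scalar factor with a density.

\begin{thm}\label{T.RV}
Assume (A1)--(A3), and one of the following:
\begin{itemize}
\item[(i)] $\mu$ has a radial density;
\item[(ii)] the $C_i$ are nonnegative and (NA) holds.
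\end{itemize}
Then $P(|R|>t)$ is regularly varying with index $-\alpha$.
\end{thm}

\begin{proof}
Define measures on the nonzero $d\times d$ matrices by $\Lambda_t(f)=\int f(g/t)U(dg)/\Ub(t)$. By Lemma~\ref{L.Scale}, every sequence $t\to\infty$ has a subsequence along which $\Lambda_t(f)\to\Lambda(f)$, for a measure $\Lambda$ and all continuous $f$ that are $O(w_\delta)$ for some $\delta$. It suffices to prove that every such limit satisfies
\begin{equation}\label{eq:Homog}
\Lambda(f(\cdot/\lambda))=\lambda^{-\alpha}\Lambda(f),\qquad\lambda>0.
\end{equation}
Indeed, by \eqref{eq:Potential} and Lemma~\ref{L.Poisson}, $E[\phi(R/t)]/\Ub(t)$ then converges along the subsequence to $\int\phi\,d\nu$, where $\nu(\lambda\,\cdot)=\lambda^{-\alpha}\nu$. By Theorem~\ref{T.Main}(a) and \eqref{eq:Potter}, no mass escapes to infinity and $\nu\ne0$. So $P(|R|>\lambda t)/P(|R|>t)\to\lambda^{-\alpha}$ along the subsequence.

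(i) We use binomial smoothing, as in classical ratio limit theorems \cite{KO}. For a measure $\eta$ on matrices, put $|\eta|_\alpha=\int\|g\|^\alpha|\eta|(dg)$ and $(D\eta)(f)=\lambda^{-\alpha}\int f(\lambda g)\eta(dg)$. The operator $D$ preserves $|\cdot|_\alpha$, and $D(\eta*\eta')=D\eta*\eta'=\eta*D\eta'$. Set $\mu'=\mu\wedge D^{-1}\mu$. Then
$$\mu=\frac{1+D}{2}\,\mu'+\mu''\qquad\text{with }\mu''\ge0.$$
By the continuity of translations in $L^1$, $|\mu''|_\alpha\to0$ as $\lambda\to1$. Expanding the convolution gives $\mu^{*n}=\sum_j(\frac{1+D}2)^j\eta_{n,j}$, where $\eta_{n,j}$ collects the products with $j$ factors $\mu'$. Here $\sum_j|\eta_{n,j}|_\alpha=m_n$. If $\lambda$ is close enough to $1$, then also
$$\sum_{j\le n/2}|\eta_{n,j}|_\alpha\le(2m_1)^n|\mu''|_\alpha^{n/2}\le2^{-n}.$$

Fix $\epsilon>0$. The weights $b_j(k)=2^{-j}\binom jk$ satisfy $|b_j(k)-b_j(k-1)|\le\epsilon b_j(k)$ when $k/j$ is near $1/2$ and $j$ is large. The remaining differences have an exponentially small sum in $j$. Since $m_n$ grows at most polynomially, summing over $n$ gives
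$$|U-DU|\le\epsilon U+\zeta,\qquad\text{where }|\zeta|_\alpha<\infty.$$
Now $\zeta(\|g\|>t)=o(t^{-\alpha})$, while $\Ub(t)\ge ct^{-\alpha}$. Hence $|\Lambda-D\Lambda|\le\epsilon\Lambda$ for every $\epsilon$. This proves \eqref{eq:Homog} for $\lambda$ near $1$, and so for all $\lambda$.

(ii) The relation $L(e^x)\asymp M(x)/x$ and Lemma~\ref{L.Growth} give
\begin{equation}\label{eq:Weak}
\limsup_{t\to\infty}\Ub(\lambda t)/\Ub(t)\le K\lambda^{-\alpha},\qquad\lambda>0,
\end{equation}
with $K$ independent of $\lambda$. Thus $\Lambda(\|u\|>\lambda)\le K\lambda^{-\alpha}$. From $U=\delta_I+U*\mu$ we get $\Lambda(Tf)=\Lambda(f)$, first for continuous $f$ of compact support and then for all integrable $f$.

Let $W$ be the span of those $e_j$ for which $\Ub_j(\lambda)=O(\lambda^{-\alpha})$. It is invariant by Lemma~\ref{L.Column}(a). If $\Lambda(u_{ij}>0)>0$, then the hypothesis of Lemma~\ref{L.Column}(b) holds along the subsequence for some $\epsilon$, and \eqref{eq:Weak} shows that $e_j\in W$. So $\Lambda$ is carried by the matrices with rows in $W$, and we work on that space.

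Let $f$ be Lipschitz with compact support avoiding $0$. Put $f'=f-\lambda^\alpha f(\cdot/\lambda)$ and $G=\sum_nT^nf'$. Then $|G(u)|\le K\|u\|^{\alpha-\delta_0}$, and we claim that $G(u)=o(\|u\|^\alpha)$ as $u\to0$. If $W$ has no critical block, this holds because $\sum_nm_n^W(\alpha+\delta_0)<\infty$. Otherwise, the action on $W$ has bounded moments by Lemma~\ref{L.Moments}(d), and it inherits (NA). The claim then follows from Theorem~\ref{T.Renewal} applied to $\sum_nT^nf$. It can be restated as
$$|G(\epsilon u)|\le\eta(\epsilon)\,\epsilon^\alpha(\|u\|^\alpha\vee\|u\|^{\alpha+\delta_0}),\qquad\text{where }\eta(\epsilon)\to0\text{ as }\epsilon\to0.$$
Let $\chi=1(\|u\|>\epsilon)$. For small $\epsilon$ we have $f'=\chi(G-TG)$, and therefore $\Lambda(f')=\Lambda(T(\chi G)-\chi TG)$. The integrand equals $T(\chi G)$ on $\{\|u\|\le\epsilon\}$ and $-T((1-\chi)G)$ elsewhere. Its modulus is thus at most $K\eta(\epsilon)\epsilon^\alpha w_{\delta_0}(u/\epsilon)$, whose integral is at most $K\eta(\epsilon)$. Hence $\Lambda(f')=0$, which is \eqref{eq:Homog}.
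\end{proof}

\section{Examples and concluding remarks}\label{S.Examples}

In both examples $N\le1$, the vector $Q$ is uniform on the unit cube and independent of $(N,C_1)$, and $R=\sum_\bi\Pi_\bi Q_\bi$. The first shows that for $\alpha<1$ the correction need not be a power of $\log t$. We write $\log_j$ for the $j$-fold logarithm.

\begin{ex}\label{E.Iterated}
{\em For any $0<\alpha<\alpha_1<\dots<\alpha_k<1$ there is a bounded nonnegative triangular weight of size $2k+1$ for which}
$$P(|R|>t)\asymp t^{-\alpha}\prod_{j=1}^k(\log_jt)^{\alpha/\alpha_j}.$$
Let $\xi$ be $0$ with probability $1/2$ and otherwise uniform on an interval, with $E[\xi^\alpha]=1$. For $k=0$ take $C_1=\xi$. For $k\ge1$, let $C'$ be the weight constructed for $\alpha_1<\dots<\alpha_k$, independent of $\xi$, and write the order of its tail as $t^{-\alpha_1}\ell(t)$. With ${\bf 1}$ the column of ones, set
$$C_1=\xi B,\qquad B=\begin{pmatrix}1&{\bf 1}^T&0\\0&C'&{\bf 1}\\0&0&1\end{pmatrix}.$$
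Then $\rho(s)=E[\xi^s]$ for $s\le\alpha_1$, so (A1) holds. For independent copies $B_1,B_2,\dots$, the sum of the entries of $B_1\cdots B_n$ is $2+\Sigma_n$, where
$$\Sigma_n=\sum_{0\le i\le j\le n}{\bf 1}^TC'_{i+1}\cdots C'_j{\bf 1}\le\sum_{i=0}^nX_i,\qquad X_i=\sum_{j\ge i}{\bf 1}^TC'_{i+1}\cdots C'_j{\bf 1}.$$
The variable $X_0$ is the coordinate sum of the solution with weight $C'$ and $Q={\bf 1}$, and it dominates the norms of all the products $C'_1\cdots C'_j$. So $P(X_0>t)\asymp t^{-\alpha_1}\ell(t)$, by Theorem~\ref{T.Main}(a) and remark (iv) after it. Let $a_n=(n\ell(n))^{1/\alpha_1}$, so that $nP(X_0>a_n)\asymp1$. Since $\alpha<\alpha_1<1$,
$$E[\Sigma_n^\alpha]\le\big((n+1)E[X_0;X_0\le a_n]\big)^\alpha+(n+1)E[X_0^\alpha;X_0>a_n]\le Ka_n^\alpha.$$
On the other hand, the $X_i$ at the successive times $i$ with $C_i'=0$ are independent copies of $X_0$. With probability tending to one, the first $\lfloor n/4\rfloor$ of them are at most $\Sigma_n$. So $P(\Sigma_n>a_n)\ge c$. Hence $m_n\asymp a_n^\alpha$, and Theorem~\ref{T.Order} gives the claim.
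\end{ex}

The second example shows that nonnegativity cannot be dropped from Theorem~\ref{T.RV}(ii).

\begin{ex}\label{E.NotRV}
{\em There is a real triangular weight satisfying (A1)--(A3) and (NA) for which $P(|R|>t)$ is not regularly varying.}

Let $p(x,s)=x^{12}+s_1+s_2^2+s_3^3$ on $\R\times\R^3$. Translation by $(x,s)$ acts on the span of $p$ and its derivatives by a unipotent triangular matrix $J(x,s)$. Multiplying these matrices adds their arguments, and
$$\|J(x,s)\|\asymp1+|p(x,s)|+|x|^{11}+|s_2|+s_3^2 .$$
Take $\alpha=1/200$, $x_1$ large and $x_{j+1}=e^{x_j}$. Let $\eta$ equal
$$v_j=x_j^{-9/10}\,(-3x_j^{12},\ \sqrt3\,x_j^6,\ -x_j^4)$$
with probability $x_j^{-1/10}$ for $j\ge1$, and $0$ otherwise. Let $\xi$ be independent of $\eta$ and uniform on $[1/2,3/2]$. Given $(\xi,\eta)$, let $C_1=e^\xi J(\xi,\eta)$ with probability $e^{-\alpha\xi}$, and $C_1=0$ otherwise. Then (A2) holds with $\gamma=1/150$, and $\rho(s)=E[e^{(s-\alpha)\xi}]$ for $s\le\gamma$. So (A1) and (NA) hold as well. If $(\Xi_n,S_n)$ is the random walk with steps $(\xi,\eta)$ and $J_n=J(\Xi_n,S_n)$, then
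$$\Ub(t)=\sum_nE\big[e^{-\alpha\Xi_n};\,e^{\Xi_n}\|J_n\|>t\big].$$

Write $x=x_j$ and $t_j=e^xx^{11}$. Take $t=\lambda t_j$ with $\lambda\ge1$ fixed, and let $j\to\infty$. We discard three contributions, each of size $o(e^{-\alpha x})$.
\begin{itemize}
\item The first comes from $\Xi_n>x+\sqrt x$. In the remaining terms $n\le4x$.
\item The second comes from walks that contain a step $v_i$ with $i>j$. By Markov's inequality it is at most $Kt_j^{-\alpha}x^3\sum_{i>j}x_i^{12\alpha-1/10}$. For the other walks $\|J_n\|\le Kx^{13}$, so only $\Xi_n\ge x-K\log x$ contributes.
\item Let $\vartheta x^{9/10}$ be the number of steps equal to $v_j$ up to time $n$. The third contribution comes from $|\vartheta-1|>x^{-2/5}$. By Bernstein's inequality, the probability that this happens while $|\Xi_n-x|\le\sqrt x$ decays faster than any power of $x$.
\end{itemize}
In what is left, $S_n=\vartheta(-3x^{12},\sqrt3x^6,-x^4)+O(x^2)$, and so
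$$p(\Xi_n,S_n)=\Xi_n^{12}-x^{12}+x^{12}(1-\vartheta)^3+O(x^{10})=\Xi_n^{12}-x^{12}+o(x^{11}).$$
Thus $\|J_n\|\asymp x^{11}(1+|\Xi_n-x|)$. With probability tending to one, this holds for all $n$ with $|\Xi_n-x|\le\sqrt x$. The steps of $\Xi_n$ lie in $[1/2,3/2]$, and the root $y$ of $e^y(1+|y|)=\lambda$ satisfies $e^y\asymp\lambda/\log(e\lambda)$. Hence, for large $j$,
$$\Ub(\lambda t_j)\asymp e^{-\alpha x_j}\lambda^{-\alpha}(\log e\lambda)^\alpha,$$
with constants independent of $\lambda$. By Theorem~\ref{T.Main}(a),
$$\liminf_j\frac{P(|R|>\lambda t_j)}{P(|R|>t_j)}\ge c\lambda^{-\alpha}(\log\lambda)^\alpha.$$
This excludes regular variation with index $-\alpha$, and the bounds on $L$ exclude any other index.
\end{ex}

Several questions remain open. We have not shown that $t^\alpha(\log t)^{-\kappa}P(|R|>t)$ converges in Theorem~\ref{T.Order}. Under (NA) we know that it is slowly varying and bounded away from zero and infinity. For signed weights with unbounded moments we identify the tail with $\Ub$, but we do not compute its order explicitly. Finally, we have not tried to weaken (A2) to a logarithmic moment condition.

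\section{Proofs}\label{S.Proofs}

\subsection{The renewal measure}\label{SS.RenewalProofs}

In this section we prove Lemmas~\ref{L.Scale}--\ref{L.Arithmetic}.

\begin{proof}[Proof of Lemma \ref{L.Scale}]
Put $w=w_\delta$, $s=\alpha+\delta$, $q(u)=\|\bar u\|^s$ and $q_a(u)=q(u)1(\|u\|\le a)$. Write
$$U_t(f)=\int f(g/t)\,U(dg)=\sum_nT^nf(I/t).$$
The numbers $U_t(w)$ and $U_t(q_a)$ are finite because $\sum_nm_n(\alpha-\delta)<\infty$. Also, $U_t(Tf)\le U_t(f)$ for $f\ge0$.

We first show that $T$ expands $q$. Let $x\notin V_0$, and let $W$ be the smallest invariant subspace of $V/V_0$ that contains $\bar x$. By the maximality of $V_0$ it has a critical block, so $m_n^W(s)\to\infty$. The vectors $\overline{xg}$, with $g$ a product of fewer than $d$ elements of $\supp\mu$, span $W$. By compactness, $\sum_{k<d}\int|A(\overline{xg})|^s\mu^{*k}(dg)\ge c_x\|A\|^s$ for every linear map $A$ of $W$. Hence
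$$\sum_{k<d}\int|\overline{xg}|^s\mu^{*(n+k)}(dg)\ge c_x\,m_n^W(s)\to\infty.$$
So for each $u$ with $\bar u\ne0$ there is $n\ge1$ with $T^nq(u)>2q(u)$. Both sides are continuous homogeneous functions of $\bar u$, and by compactness we can always take $n\le n_0$. Induction on $j$ then gives $\sum_{n\le jn_0}T^nq\ge2^jq$. Thus some average $\bar T=k^{-1}\sum_{n<k}T^n$ satisfies $\bar Tq\ge3q$.

Since $q(ug)\le q(u)\|g\|^s$, the matrices with $\|g\|>a$ contribute at most $q(u)$ to $\bar Tq(u)$ when $a$ is large. Then $\bar Tq_a\ge2q_1$, and so $2U_t(q_1)\le U_t(q_a)\le U_t(q_1)+a^s\Ub(t)$. That is,
\begin{equation}\label{eq:Expand}
U_t(q_1)\le a^s\,\Ub(t).
\end{equation}

Next, the rows of $u-\bar u$ lie in $V_0$, so $T^nw(u)\le2^s\big(m_n^{V_0}(s)\|u\|^s+m_n(s)q(u)\big)$. We also have $T^nw(u)\le m_n(\alpha-\delta)\|u\|^{\alpha-\delta}$. Use the first bound for $\|u\|\le1$ and the second for $\|u\|>1$. For a large fixed $n$ they give $T^nw\le\frac12w+Kq_1$. Therefore
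$$U_t(w)=\sum_{k<n}T^kw(I/t)+U_t(T^nw)\le Kt^{-s}+\tfrac12U_t(w)+KU_t(q_1).$$
For $t\ge1$ we have $t^{-s}=q_1(I/t)\le U_t(q_1)$, and hence $U_t(w)\le KU_t(q_1)$. With \eqref{eq:Expand} this proves the first inequality, and \eqref{eq:Potter} follows from it.

Finally, $q_1(u)\le w(\bar u)$, so $\Ub(t)\le K\int w(\bar g/t)U(dg)$. The first inequality, applied to the action on $V/V_0$, gives the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.Max}]
Let $a$ be the supremum in the statement, and put $G_0=|G|1(\|u\|\le1)$. Then $G_0\le TG_0+a\,m_1(\alpha+\delta_0)\,w_{\delta_0}$. Since $G_0=O(\|u\|^{\alpha-\delta_0})$, we have $T^nG_0\to0$. Iteration gives
$$G_0(u)\le Ka\int w_{\delta_0}(ug)\,U(dg)\le Ka\int w_{\delta_0}(\|u\|g)\,U(dg),$$
and Lemma~\ref{L.Scale} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.Moments}]
For $0<z<1$ and $x\in V$ let
$$A(z)=\sum_nz^nm_n,\qquad \Phi_z(x)=\frac1{A(z)}\sum_nz^n\int|xg|^\alpha\mu^{*n}(dg).$$
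Then $(1-z)^{-1}\le A(z)<\infty$, $\Phi_z(x)\le|x|^\alpha$ and $\sum_j\Phi_z(e_j)\ge c$. The function $\Phi_z^{1/(\alpha\vee1)}$ is even and subadditive, so the family $\{\Phi_z\}$ is equicontinuous on bounded sets. Let $\Phi$ be a limit point as $z\uparrow1$. It is nonzero and homogeneous of degree $\alpha$. It is harmonic because $zT\Phi_z=\Phi_z-|x|^\alpha/A(z)$. Its zero set is therefore a proper invariant subspace. We extend $\Phi$ to matrices by summing over the rows.

(a) Apply Lemma~\ref{L.Max} to $G=\Phi$ at $u=I/t$.

Before going on, we note that if $\Phi$ has no zero other than $0$, then $m_n$ and $L$ are bounded. Indeed, in that case $\Phi\asymp\|\cdot\|^\alpha$, so $m_n\asymp T^n\Phi(I)=\Phi(I)$. Next, let $G_n(u)=\sum_{k\le n}\mu^{*k}(\|ug\|>1)$. By \eqref{eq:Markov}, $G_n\le K\Phi$ on $\{\|u\|>1\}$, with $K$ independent of $n$. On the unit ball $G_n=TG_{n-1}$. By induction $G_n\le K\Phi$ everywhere, and so $\Ub(t)\le K\Phi(I/t)$.

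(b) For an irreducible critical block the zero set of $\Phi$ is trivial, so the block has bounded $\alpha$-moments. Those of a noncritical block decay exponentially. This settles the completely reducible case. In general, expand each block of $g_1\cdots g_n$ as a sum over increasing sequences of blocks and over the times at which the block changes. The $\alpha$-moment of one term is at most a constant times the product of the moments of the diagonal blocks over the intervals between changes. Use Minkowski's inequality if $\alpha\ge1$ and subadditivity if $\alpha<1$. The sum over the times is $O(n^{r-1})$, which gives the bound.

(c) We have $\alpha\int_0^xL(e^y)dy=\sum_nI_n$, where $I_n=\int((\|g\|\wedge e^x)^\alpha-1)^+\mu^{*n}(dg)$. Moreover,
$$m_n-m_n(\alpha-\delta)-e^{-\delta x}m_n(\alpha+\delta)\le I_n\le m_n\wedge e^{\delta x}m_n(\alpha-\delta).$$
Since $m_n(\alpha-\delta)$ decays exponentially and $m_n(\alpha+\delta)$ grows at most exponentially, the claim holds for large $\beta$.

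(d) If either $L$ or $m_n$ is bounded, then $\sum_{k\le n}m_k=O(n)$, by (c). Construct $\Phi$ for the action on $V/V_0$, and let $W$ be its zero set. Now $A(z)\le K/(1-z)$, so $(1-z)\sum_nz^nm_n^W(\alpha)\to0$ along a sequence. Then $m_n^W(\alpha)<1$ for some $n\ge1$, and $W$ has no critical block. By the maximality of $V_0$ we get $W=0$, and hence $\Phi(u)\asymp\|\bar u\|^\alpha$. By the note above, the action on $V/V_0$ has bounded moments and bounded $L$. So $L$ itself is bounded, by Lemma~\ref{L.Scale}. Splitting each matrix as $u=(u-\bar u)+\bar u$ gives $m_{k+n}\le\frac12m_k+Km_k^{V/V_0}(\alpha)$ for a large fixed $n$ and all $k$. Thus $m_k$ is bounded too.
\end{proof}

The next proof, and that of Lemma~\ref{L.Growth}, use the change of measure of \cite{Kesten}; compare the Gibbs measures of \cite{FK}. Let $\mathcal C\ne\{0\}$ be a closed invariant cone, and let $\Phi\asymp\|\cdot\|^\alpha$ be continuous, homogeneous and harmonic on it. Define a Markov chain on the compact set $\mathcal C\cap\{\Phi=1\}$ as follows. From $u$, draw $g$ with law $\Phi(ug)\mu(dg)$ and move to $ug/\Phi(ug)^{1/\alpha}$. The chain is Feller, so it has an ergodic stationary law $\pi$, and the cone over $\supp\pi$ is invariant. Under $\pi$ the drawn matrices $g_1,g_2,\dots$ form a stationary ergodic sequence. The density of the first $n$ of them with respect to $\mu^{\otimes n}$ is
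\begin{equation}\label{eq:Gibbs}
\int\Phi(ug_1\cdots g_n)\,\pi(du).
\end{equation}
We will use the fact that two stationary ergodic laws are either equal or mutually singular.

\begin{proof}[Proof of Lemma \ref{L.Arithmetic}]
Suppose that $h\ne0$ is such a function. For every $\epsilon>0$,
$$|h(u)-h(u')|\le\epsilon(\|u\|+\|u'\|)^\alpha+K_\epsilon\|u-u'\|^\alpha.$$
Apply $T^n$ and let $n\to\infty$. Since $m_n$ is bounded and $m_n^{V_0}(\alpha)\to0$, we find that $h(u)$ depends only on $\bar u$. We therefore work on the space $\mathbb X$ of matrices with rows in $V/V_0$, where $\Phi\asymp\|\cdot\|^\alpha$.

Let $\chi=h/\Phi$, which is homogeneous of degree $\I\tau$. Let $\mathcal C$ be the closed cone on which $|\chi|$ takes its maximal value. For $u\in\mathcal C\setminus\{0\}$, the number $\chi(u)$ is the average of $\chi(ug)$ with respect to $\Phi(ug)\mu(dg)/\Phi(u)$. Hence $\mathcal C$ is invariant, and
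\begin{equation}\label{eq:Phase}
\chi(ug)=\chi(u)\qquad\text{for }u\in\mathcal C,\ g\in\Gamma,\ ug\ne0.
\end{equation}

Take $\pi$ as above on $\mathcal C$, and let $W$ be the span of its support. Let $W_1$ be a minimal invariant subspace of $W$, and construct $\pi_1$ on the cone $W_1$. By compactness, the two densities \eqref{eq:Gibbs} are comparable to the $\alpha$th powers of the norms of $g_1\cdots g_n$ on $W$ and on $W_1$, uniformly in $n$. So the second law is dominated by a multiple of the first, and the two laws are equal. By continuity, the norms on $W$ and $W_1$ are comparable on all of $\Gamma$. Each $g\in\Gamma$ therefore has the same spectral radius on $W$ as on $W_1$. Projection on a suitable row identifies $W_1$ with a minimal invariant subspace of $V/V_0$, which is a critical block.

Take $g$ and $\lambda$ from (NA) for this block and this $\tau$. Let $\lambda\zeta_1,\dots,\lambda\zeta_k$ be the distinct eigenvalues of $g$ on $W$ of modulus $\lambda$. Since $\supp\pi$ spans $W$, it contains some $u$ with
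$$ug^n=n^l\lambda^n\Big(\sum_j\zeta_j^nu_j+o(1)\Big),$$
where $l\ge0$, $u_jg=\lambda\zeta_ju_j$ and $v=\sum_ju_j\ne0$. Letting $n\to\infty$ in such a way that every $\zeta_j^n\to1$, we see that $v\in\mathcal C$. By \eqref{eq:Phase},
$$\chi(v)=\chi(vg^n)=\lambda^{\I n\tau}\chi\Big(\sum_j\zeta_j^nu_j\Big).$$
So $\lambda^{\I n\tau}\to1$ along any sequence for which every $\zeta_j^n\to1$. On the compact group generated by $(\zeta_1,\dots,\zeta_k,\lambda^{\I\tau})$, the last coordinate is therefore a continuous character of the first $k$ coordinates. Every character of a closed subgroup of a torus is a monomial. Thus $\lambda^{\I\tau}$ is a product of integer powers of the $\zeta_j$, contrary to (NA).
\end{proof}

\subsection{The linear recursion}\label{SS.LinearProofs}

Here we prove Lemmas~\ref{L.Poisson} and \ref{L.Count}. We use Lemma~4.1 of \cite{JO}. It states that if $p>1$, the $Y_i\ge0$ are iid and independent of $c_i\ge0$, and $\sum_ic_iY_i<\infty$ a.s., then
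\begin{equation}\label{eq:JO}
E\Big[\Big(\sum_ic_iY_i\Big)^p-\sum_i(c_iY_i)^p\Big]\le E\big[Y_1^{\lceil p\rceil-1}\big]^{p/(\lceil p\rceil-1)}E\Big[\Big(\sum_ic_i\Big)^p\Big].
\end{equation}

\begin{proof}[Proof of Lemma \ref{L.Poisson}]
We have $|\phi(y)|\le K_s|y|^s$ for every $s\ge0$. This gives the first bound in \eqref{eq:Condition}, and also the second bound for $\|u\|>1$. Continuity is clear. It remains to bound $F-TF$ by a power of $\|u\|$ greater than $\alpha$.

Condition (A2) is preserved when $\theta$ increases slightly, so in this proof we may assume that $\alpha/\theta$ is not an integer. Choose $p$ with $\alpha/\theta<p<\lceil\alpha/\theta\rceil\wedge(\gamma/\theta)$. Put $x_0=uQ$, $c_0=|Q|^\theta$, and $x_i=uC_iR_i$, $c_i=\|C_i\|^\theta$ for $i\ge1$. Let $Y_i=1+|R_i|^\theta$, where $R_0$ is one more independent copy of $R$. Finally, set $y_i=\|u\|^\theta c_iY_i\ge|x_i|^\theta$ and $S=\sum_{i\ge0}y_i$, which has finite mean. Then
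$$F(u)-TF(u)=E[\phi(uQ)]+E[\Delta],\qquad\Delta=\phi\Big(\sum_{i\ge0}x_i\Big)-\sum_{i\ge0}\phi(x_i).$$
The first term is $O(\|u\|^\gamma)$. Since $\phi$ is $\theta$-H\"older, $|\Delta|\le K\sum_{i\ne j}y_i$ for every $j$. Also, $\Delta=0$ when $S$ is small. Hence
$$|\Delta|\le KS^{p-1}(S-\max_iy_i)\le K\big(S^p-S\max_iy_i^{p-1}\big)\le K\Big(S^p-\sum_iy_i^p\Big).$$
As $(\lceil p\rceil-1)\theta<\alpha$, inequality \eqref{eq:JO} gives $E[|\Delta|]\le K\|u\|^{p\theta}$, and $p\theta>\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.Count}]
Choose $1<p\le2$ with $p\alpha\le\gamma$ and $p(\alpha-\delta_0)<\alpha$. For independent $X_i\ge0$, subadditivity and concavity of $x^{p-1}$ give
$$E\Big[\Big(\sum_iX_i\Big)^p\Big]=\sum_iE\Big[X_i\Big(\sum_jX_j\Big)^{p-1}\Big]\le\sum_iE[X_i^p]+\Big(\sum_iE[X_i]\Big)^p.$$
Let $f_n(u)$ be the $p$th moment of $\sum_{|\bi|\le n}1(\|u\Pi_\bi\|>1)$. The mean of this sum is at most $K_\delta\|u\|^{\alpha-\delta}$, by \eqref{eq:Markov}. Conditioning on the first generation gives, for every $\delta$,
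$$f_n(u)\le Tf_{n-1}(u)+K_\delta\|u\|^{p(\alpha-\delta)}E\Big[\Big(1+\sum_i\|C_i\|^{\alpha-\delta}\Big)^p\Big].$$
The expectation is finite by (A2). Take $\delta=\delta_0$ when $\|u\|>1$. When $\|u\|\le1$, take $\delta$ so small that $p(\alpha-\delta)>\alpha$. We obtain $f_n\le Tf_{n-1}+Kw_{\delta'}$ for some $\delta'$. Hence $E[Z_t^p]\le K\int w_{\delta'}(g/t)U(dg)$, and Lemma~\ref{L.Scale} completes the proof.
\end{proof}

\subsection{Nonnegative weights}\label{SS.NonnegProofs}

We finish with the proofs of Lemmas~\ref{L.Column} and \ref{L.Growth}.

\begin{proof}[Proof of Lemma \ref{L.Column}]
(a) The first claim follows from $U\ge\mu^{*n}*U$ and $|e_jgh|\ge g_{jl}|e_lh|$. The vectors $e_l$ with $l$ accessible from $j$ span an invariant subspace, which has a critical block if $e_j\notin V_0$. Lemma~\ref{L.Moments}(a) for this subspace gives $\sum_l\Ub_l(\lambda/d)\ge c\lambda^{-\alpha}$, with the sum over these $l$. The second claim follows.

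(b) Let $Z'$ be the number of nodes whose weight has an entry larger than $\epsilon t$ in column $j$. Then $E[Z']\ge\epsilon\,\Ub(t)$. By Lemma~\ref{L.Count} and \eqref{eq:Potter}, $E[(Z')^p]\le E[Z_{\epsilon t}^p]\le K_\epsilon\Ub(t)$. H\"older's inequality gives $P(Z'>0)\ge c_\epsilon\Ub(t)$. The subtree rooted at the first such node is an independent copy of the whole tree. On average it contains at least $\Ub_j(\lambda/\epsilon)$ nodes with $\|\Pi_\bi\|>\lambda t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.Growth}]
{\em Doubling.} Let $\sigma_n(i,j)=\int g_{ij}^\alpha\,\mu^{*n}(dg)$. Then $\sigma_{n+k}(i,l)\ge\sigma_n(i,j)\sigma_k(j,l)$. Since $\rho(\alpha)=1$, this forces $\sigma_n(i,i)\le1$, and hence
\begin{equation}\label{eq:Sigma}
\sup_n\sigma_n(i,j)<\infty\qquad\text{if $i$ and $j$ are in the same class.}
\end{equation}
A path of coordinates changes class fewer than $d$ times. If we divide its time interval into $d+1$ parts of length $k$, the path stays in one class during one of them. Therefore
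$$\sigma_{(d+1)k}(i,j)\le K\sum_{a=0}^d\sum_{i',j'}\sigma_{ak}(i,i')\,\sigma_k(i',j')\,\sigma_{(d-a)k}(j',j),$$
where $i'$ and $j'$ are in the same class. By \eqref{eq:Sigma}, $\sigma_k(i',j')\le K\sigma_l(i',j')$ for some $l<d$. Each term is thus at most $Km_{dk+l}$. As $m_{n+1}\le m_1m_n$, we get $m_{(d+1)k+l}\le Km_{dk}$ for $0\le l\le d$. Summing over $k$ and iterating gives $M(2x)\le KM(x)$.

\medskip
{\em Preliminaries for $\alpha\ge1$.} Let $a$ be a critical class, and construct $\Phi_a$ for the matrices $g^a$ as in the proof of Lemma~\ref{L.Moments}. This function is increasing on the nonnegative cone and is positive at some basis vector. By harmonicity it is positive at all of them, so $\Phi_a(x)\asymp|x|^\alpha$ on that cone. In particular, the $\alpha$-moments of $g^a$ are bounded above and below.

Carry out the construction leading to \eqref{eq:Gibbs} on this cone. Every coordinate of $a$ is positive at some point of $\supp\pi$, because the cone over $\supp\pi$ is invariant. We obtain a stationary ergodic law whose densities are comparable to $\|(g_1\cdots g_n)^a\|^\alpha$. If $a$ and $b$ are critical and not resonant, their laws differ and so are singular. Their Hellinger integrals then tend to zero. That is, for $\alpha>1$,
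\begin{equation}\label{eq:Mixed}
\int\|g^b\|^{\alpha-1}\|g^a\|\,\mu^{*n}(dg)\to0 .
\end{equation}
By H\"older's inequality, \eqref{eq:Mixed} also holds for all $\alpha\ge1$ when $b$ is critical and $a$ is not.

All the integrands below are homogeneous of degree $\alpha$ in each factor of the product. We may therefore replace $\mu$ by the image of $\|g\|^\alpha\mu(dg)/m_1$ under $g\mapsto m_1^{1/\alpha}g/\|g\|$. In other words, we may assume that $g_1,g_2,\dots$ are iid and bounded.

\medskip
{\em Upper bound.} Let $X_a(n)$ be the part of the row vector ${\bf 1}^Tg_1\cdots g_n$ in class $a$, and put $Y_a(n)=\sum_{l\prec a}|X_l(n)|$. Then
\begin{equation}\label{eq:Step}
|X_a(n+1)-X_a(n)g_{n+1}^a|\le KY_a(n).
\end{equation}
Let $\alpha\omega_a$ be the largest length of a chain of critical classes from which $a$ is accessible, or $0$ if there is none. We show by induction along $\prec$ that
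\begin{equation}\label{eq:Claim}
E[|X_a(n)|^\alpha]\le Kn^{\alpha\omega_a},\qquad n\ge1,
\end{equation}
with exponential decay if $a$ is not accessible from any critical class. If $a$ is not critical, or if no critical class precedes it, this follows from \eqref{eq:Step} and Minkowski's inequality.

Now let $b$ be a critical class that is preceded by another one. Then $\alpha\omega_l\le\alpha\omega_b-1$ for all $l\prec b$, and so $E[Y_b(k)^\alpha]\le Kn^{\alpha\omega_b-1}$ for $k\le n$. Set
$$A_n=E[\Phi_b(X_b(n))],\qquad c_a(k)=E\big[|X_b(k)|^{\alpha-1}|X_a(k)|\big].$$
The sequence $A_n$ is nondecreasing. Since $\Phi_b$ is harmonic and $\Phi_b^{1/\alpha}$ is subadditive, \eqref{eq:Step} gives
\begin{equation}\label{eq:Increment}
A_{k+1}-A_k\le K\sum_{a\prec b}c_a(k)+Kn^{\alpha\omega_b-1},\qquad k\le n.
\end{equation}
We claim that, for $a\prec b$,
\begin{equation}\label{eq:Cross}
\max_{k\le n}c_a(k)\le K\big(A_n^{1-1/\alpha}n^{\omega_b-1}+n^{\alpha\omega_b-1}\big).
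\end{equation}
Suppose first that $a$ is resonant with $b$, or that $a$ is critical and $\alpha=1$. Then $\omega_a\le\omega_b-1$, and \eqref{eq:Cross} is H\"older's inequality. In every other case \eqref{eq:Mixed} holds, and we fix a number of steps $j$ for which that integral is at most $2^{-\alpha-1}$. With $h=g_{k+1}\cdots g_{k+j}$, we have $|X_l(k+j)|\le|X_l(k)|\,\|h^l\|+KY_l(k)$ for $l=a,b$. It follows that
$$c_a(k+j)\le\tfrac12c_a(k)+K\sum_{l\prec a}c_l(k)+KE[Y_b(k)^\alpha],$$
and \eqref{eq:Cross} follows by induction on $a$. Summing \eqref{eq:Increment} now gives
$$A_n\le K\big(A_n^{1-1/\alpha}n^{\omega_b}+n^{\alpha\omega_b}\big),$$
which proves \eqref{eq:Claim} for $b$. Hence $m_n\le Kn^\kappa$.

\medskip
{\em Lower bound.} A strictly positive submatrix $h^{ab}$ between critical classes remains strictly positive when $h$ is multiplied on either side by further factors, because the critical diagonal blocks have no zero rows or columns. So some product $h_0$ has all its critical diagonal blocks positive. If $a\prec b$ are critical and $h_1^{ab}\ne0$, then $(h_0h_1h_0)^{ab}$ is positive. Concatenating such products, we find $j\ge1$ and $\epsilon>0$ with the following property. With positive probability, all entries of $(g_1\cdots g_j)^{ab}$ are at least $\epsilon$ for all critical $a\preceq b$. Divide time into slots of length $j$, and call a slot {\em good} if its product has this property. Let $n$ be a large multiple of $j$, and let $\|\cdot\|_1$ denote the sum of the entries.

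Consider first a chain $a_0\prec\dots\prec a_k$ of mutually resonant classes, and write $\Pi=g_1\cdots g_n$. Choose $k$ slots, and let $H_0,\dots,H_k$ be the products over the intervals that they separate. Let $Z$ be the total weight of the paths of coordinates that lie in $a_i$ throughout the interval of $H_i$, for every $i$. If the chosen slots are good, then
$$Z\ge\epsilon^k\prod_i\|H_i^{a_i}\|_1,\qquad\|\Pi^{a_0}\|_1\ge\epsilon^k\prod_i\|H_i^{a_0}\|_1.$$
By resonance and independence, $E[\|\Pi^{a_0}\|_1^{\alpha-1}Z]\ge c$. Different choices of slots involve disjoint sets of paths, and there are of order $n^k$ choices. Summing over them and applying H\"older's inequality, we obtain
\begin{equation}\label{eq:Run}
E\big[\|\Pi^{a_0a_k}\|_1^\alpha\big]\ge cn^{\alpha k}.
\end{equation}

Finally, take a chain of length $\kappa$ and cut it at its $l$ nonresonant pairs. Choose $l$ slots so that the intervals they separate all have length at least $n/(2d)$. Consider the paths that traverse one piece of the chain in each interval and pass to the next piece in the following slot. By \eqref{eq:Run} and independence, the total weight of these paths has $\alpha$-moment at least $cn^{\kappa-l}$. There are of order $n^l$ choices of slots, again with disjoint sets of paths. Since $(\sum_iz_i)^\alpha\ge\sum_iz_i^\alpha$ for $z_i\ge0$, we conclude that $m_n\ge cn^\kappa$ for all large multiples $n$ of $j$. Together with the upper bound, this gives $M(x)\asymp x^{\kappa+1}$.
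\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} {\sc Alsmeyer, G. and Mentemeier, S.} (2012). Tail behaviour of stationary solutions of random difference equations: the case of regular matrices. {\em J. Difference Equ. Appl.} {\bf 18}, 1305--1332.

\bibitem{ABHN} {\sc Arendt, W., Batty, C. J. K., Hieber, M. and Neubrander, F.} (2011). {\em Vector-valued Laplace Transforms and Cauchy Problems}, 2nd edn. Birkh\"auser, Basel.

\bibitem{BDGHU} {\sc Buraczewski, D., Damek, E., Guivarc'h, Y., Hulanicki, A. and Urban, R.} (2009). Tail-homogeneity of stationary measures for some multidimensional stochastic recursions. {\em Probab. Theory Relat. Fields} {\bf 145}, 385--420.

\bibitem{BDGM} {\sc Buraczewski, D., Damek, E., Guivarc'h, Y. and Mentemeier, S.} (2014). On multidimensional Mandelbrot cascades. {\em J. Difference Equ. Appl.} {\bf 20}, 1523--1567.

\bibitem{BDMM} {\sc Buraczewski, D., Damek, E., Mentemeier, S. and Mirek, M.} (2013). Heavy tailed solutions of multivariate smoothing transforms. {\em Stoch. Process. Appl.} {\bf 123}, 1947--1986.

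\bibitem{BDM} {\sc Buraczewski, D., Damek, E. and Mikosch, T.} (2016). {\em Stochastic Models with Power-Law Tails: The Equation $X=AX+B$}. Springer, Cham.

\bibitem{BDZ} {\sc Buraczewski, D., Damek, E. and Zienkiewicz, J.} (2015). Precise tail asymptotics of fixed points of the smoothing transform with general weights. {\em Bernoulli} {\bf 21}, 489--504.

\bibitem{BM} {\sc Buraczewski, D. and Mentemeier, S.} (2015). Precise tail asymptotics for attracting fixed points of multivariate smoothing transformations. Preprint.

\bibitem{DM} {\sc Damek, E. and Matsui, M.} (2022). Tails of bivariate stochastic recurrence equation with triangular matrices. {\em Stoch. Process. Appl.} {\bf 150}, 147--191.

\bibitem{DZ} {\sc Damek, E. and Zienkiewicz, J.} (2018). Affine stochastic equation with triangular matrices. {\em J. Difference Equ. Appl.} {\bf 24}, 520--542.

\bibitem{FK} {\sc Feng, D.-J. and K\"aenm\"aki, A.} (2011). Equilibrium states of the pressure function for products of matrices. {\em Discrete Contin. Dyn. Syst.} {\bf 30}, 699--708.

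\bibitem{Goldie} {\sc Goldie, C. M.} (1991). Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.} {\bf 1}, 126--166.

\bibitem{GL} {\sc Guivarc'h, Y. and Le Page, \'E.} (2016). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52}, 503--574.

\bibitem{JO} {\sc Jelenkovi\'c, P. R. and Olvera-Cravioto, M.} (2012). Implicit renewal theory and power tails on trees. {\em Adv. Appl. Probab.} {\bf 44}, 528--561.

\bibitem{Kesten} {\sc Kesten, H.} (1973). Random difference equations and renewal theory for products of random matrices. {\em Acta Math.} {\bf 131}, 207--248.

\bibitem{KO} {\sc Kingman, J. F. C. and Orey, S.} (1964). Ratio limit theorems for Markov chains. {\em Proc. Amer. Math. Soc.} {\bf 15}, 907--910.

\bibitem{MS} {\sc Matsui, M. and \'Swi\c{a}tkowski, W.} (2021). Tail indices for $AX+B$ recursion with triangular matrices. {\em J. Theoret. Probab.} {\bf 34}, 1831--1869.

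\bibitem{MW} {\sc Mentemeier, S. and Wintenberger, O.} (2022). Asymptotic independence ex machina: extreme value theory for the diagonal SRE model. {\em J. Time Series Anal.} {\bf 43}, 750--780.

\bibitem{Mirek} {\sc Mirek, M.} (2013). On fixed points of a generalized multidimensional affine recursion. {\em Probab. Theory Relat. Fields} {\bf 156}, 665--705.

\bibitem{Protasov} {\sc Protasov, V. Yu.} (1997). The generalized joint spectral radius. A geometric approach. {\em Izv. Math.} {\bf 61}, 995--1030.

\bibitem{Rothblum} {\sc Rothblum, U. G.} (1975). Algebraic eigenspaces of nonnegative matrices. {\em Linear Algebra Appl.} {\bf 12}, 281--292.

\end{thebibliography}

\end{document}
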